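\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\ocap}{\mathrm{ocap}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
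\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Prescribing the growth of entropy]{Prescribing the growth of entropy for $\mathbb{Z}^k$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(X,\eps,d)$ be the entropy of a $\Z^k$-action that is visible at accuracy $\eps$ for a distance $d$.
If $X$ has the marker property, some distance is known to satisfy $S(X,\eps,d)=(\mdim(X)+o(1))|\log\eps|$.
We sharpen the three main theorems of Gutman, Lindenstrauss and Tsukamoto on such actions.
\begin{enumerate}
\item If the entropy is infinite, every non-increasing left-continuous function $\psi$ with $\psi(\eps)-\mdim(X)|\log\eps|\to\infty$ equals $S(X,\eps,d)+o(1)$ for some $d$. No weaker condition in terms of $\mdim(X)$ suffices.
\item $\mdim(X)\le m$ if and only if $X$ is an inverse limit of systems satisfying $S\le m|\log\eps|+O(1)$.
\item If $\mdim(X)<D/2$, then $X$ embeds in $([0,1]^D)^{\Z^k}$ so that, for the standard distance, $S$ exceeds $\mdim(X)|\log\eps|$ by an error that grows as slowly as we wish.
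\end{enumerate}
The first statement holds for all $\Z^k$-actions if mean dimension is replaced by dynamical dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Mean dimension \cite{Gromov,LW} is an invariant designed for dynamical systems of infinite topological entropy.
Such a system shows only a finite amount of entropy at each fixed accuracy, and mean dimension limits how slowly this amount can increase as the accuracy improves.
We prove that for systems with the marker property this is essentially the only limitation.

Fix $k\ge1$. A \textbf{system} is a nonempty compact metrizable space $X$ with a continuous action $T$ of $\Z^k$. All distances are compatible with the topology.
The system has the \textbf{marker property} if for each finite $F\subset\Z^k\setminus\{0\}$ some open set $U$ is disjoint from $T^nU$ for all $n\in F$, while its translates cover $X$.
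We write $S(X,\eps,d)$ for the entropy at accuracy $\eps$. We write $\mdim_\delta(X)<\infty$ for the mean dimension at scale $\delta$, taken with respect to any fixed distance, so that $\mdim(X)=\sup_\delta\mdim_\delta(X)$.
The definitions are recalled in Section~\ref{sec:review}.

Gutman, Lindenstrauss and Tsukamoto \cite{GLT} studied three problems for these systems: the growth of $S$, approximation by systems of finite entropy, and embedding into cubical shifts. We take them in this order.

\subsection*{The growth of entropy}
\textit{Which functions of $\eps$ occur as $S(X,\eps,d)$ when $d$ varies?}

If the entropy is finite, $S$ converges to it for every $d$, so only infinite entropy is of interest.
The function $S(X,\cdot,d)$ is always non-increasing and left-continuous. The argument of Lindenstrauss and Weiss \cite[Theorem 4.2]{LW} gives a further constraint: for all $d$ and $\delta$,
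\begin{equation}\label{eq:lower}
S(X,\eps,d)\ge\mdim_\delta(X)|\log\eps|-O(1)\qquad(\eps\to0).
\end{equation}

Under the marker property there is a distance with $\liminf S/|\log\eps|=\mdim(X)$. This is \cite[Theorem 1.4]{GLT}, which extends \cite[Theorem 4.3]{Lin99}.
The lower limit was later improved to a limit, in \cite{LT} for $k=1$ and in \cite{HY} for all $k$.
For $\Z$-actions without markers, Gutman, Pessil and Wang \cite{GPW} bound the upper limit by Meyerovitch's dynamical dimension \cite{Mey}. The paper \cite{OT} computes the least possible value of both limits and shows that it can exceed $\mdim(X)$.

These results concern the leading coefficient and leave an error $o(|\log\eps|)$ uncontrolled. Our main theorem prescribes $S$ with error $o(1)$.

\begin{theorem}[Cf.~{\cite[Theorem 1.4]{GLT}}]\label{thm:main}
Let $X$ be a system with the marker property and infinite topological entropy.
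Let $\psi:(0,1]\to[0,\infty)$ be non-increasing and left-continuous, and assume
\begin{equation}\label{eq:hyp}
\lim_{\eps\to0}\bigl(\psi(\eps)-\mdim_\delta(X)|\log\eps|\bigr)=\infty\quad\text{for every }\delta>0.
\end{equation}
Then there is a distance $d$ on $X$ such that
\begin{equation}\label{eq:real}
\lim_{\eps\to0}\bigl(S(X,\eps,d)-\psi(\eps)\bigr)=0.
\end{equation}
\end{theorem}

For example, if $m=\mdim(X)$ is finite, some distance has
\[
S(X,\eps,d)=m|\log\eps|+\log\log|\log\eps|+o(1),
\]
and the second term can be replaced by an arbitrarily slower unbounded one. The function $\psi$ may also have large jumps and long constant stretches.

Call $\psi$ \textbf{realizable} if \eqref{eq:real} holds for some $d$. Call the mean dimension \textbf{attained} if it equals $\mdim_\delta(X)$ for some $\delta$. Comparing \eqref{eq:lower} with \eqref{eq:hyp} gives the following.

\begin{corollary}\label{cor:class}
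Let $X$ be as in Theorem~\ref{thm:main}, put $m=\mdim(X)$, and let $\psi\ge0$ be non-increasing and left-continuous.
\begin{enumerate}
\item If $m=0$, then $\psi$ is realizable if and only if it is unbounded.
\item If $m$ is not attained, in particular if $m=\infty$, then $\psi$ is realizable if and only if $\liminf\psi(\eps)/|\log\eps|\ge m$.
\item If $m$ is attained, then $\psi$ is realizable when $\liminf(\psi(\eps)-m|\log\eps|)$ equals $+\infty$, and is not realizable when it equals $-\infty$.
\end{enumerate}
\end{corollary}

Only a finite lower limit in (3) is left undecided, and there the answer depends on more than the mean dimension.

\begin{proposition}\label{prop:examples}
For each real $m\ge0$ there are systems $X_1,X_2$ with the marker property, both of attained mean dimension $m$, such that
\begin{enumerate}
\item $S(X_1,\eps,d)=m|\log\eps|+O(1)$ for some distance $d$;
\item $S(X_2,\eps,d)-m|\log\eps|\to\infty$ for every distance $d$.
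\end{enumerate}
\end{proposition}

Hence $\psi(\eps)-m|\log\eps|\to\infty$ is exactly the condition for $\psi$ to be realizable on every infinite entropy system with the marker property and mean dimension $m$.

\subsection*{Inverse limits}
\textit{What replaces finite entropy when the mean dimension is positive?}

We say that a system has \textbf{finite $m$-content} if $S\le m|\log\eps|+O(1)$ for some distance. For $m=0$ this means finite entropy, so the case $m=0$ of the next theorem is \cite[Theorem 1.3]{GLT}.

\begin{theorem}\label{thm:inverse}
Let $X$ have the marker property and let $0\le m<\infty$. Then $\mdim(X)\le m$ if and only if $X$ is an inverse limit of systems of finite $m$-content.
\end{theorem}

\subsection*{Embeddings}
\textit{Can a distance of nearly minimal growth come from an embedding of optimal dimension?}

The embedding theorem \cite[Theorem 1.5]{GLT} was improved to the optimal condition $\mdim(X)<D/2$ by Gutman, Qiao and Tsukamoto \cite{GQT}. See \cite{Nar,GL,Shi} for later extensions.
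Give $([0,1]^D)^{\Z^k}$ the distance $\rho(x,y)=\sum_n2^{-|n|}\|x_n-y_n\|_\infty$.

\begin{theorem}[Cf.~{\cite[Theorem 1.5]{GLT}}]\label{thm:embed}
Let $X$ have the marker property and $\mdim(X)<D/2$. Let $\omega(\eps)\to\infty$ as $\eps\to0$.
Then $X$ is isomorphic to a subsystem $Y$ of $([0,1]^D)^{\Z^k}$ such that, for all small $\eps$,
\[
S(Y,\eps,\rho)\le\mdim(X)|\log\eps|+\omega(\eps).
\]
\end{theorem}

By the examples in \cite{OT}, the marker property cannot simply be deleted from Theorems~\ref{thm:main} and~\ref{thm:inverse}. It can be deleted if we use the dynamical dimension $\dim(X,T)=\sup_\delta\dim_\delta(X)$.

\begin{theorem}\label{thm:general}
Let $X$ be an arbitrary system, possibly with periodic points.
\begin{enumerate}
\item If $X$ has infinite entropy, the conclusion of Theorem~\ref{thm:main} holds whenever $\psi$ satisfies its hypotheses with $\dim_\delta(X)$ in place of $\mdim_\delta(X)$.
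\item If $\dim(X,T)\le m<\infty$, then $X$ is an inverse limit of systems of finite $m$-content.
\end{enumerate}
\end{theorem}

\subsection{Main ideas}

The earlier constructions perturb a map into a cube again and again. We choose generic functions once, and afterwards compose them with Cantor staircases.

A generic family of functions takes values in a given finite set at most $m=\mdim(X)$ times per site along any orbit. This is a dynamical form of N\"obeling's condition. Its case $m=0$ is essentially \cite[Theorem 5.3]{GLT}, and related general position arguments appear in \cite{Mey}.
We place the steps of the staircases in very short intervals around such finite sets. Then each further binary digit has to be specified for only about $m$ coordinates per site.
The use of Cantor-like functions goes back to the work on lowering entropy \cite{SW,Lin95}. The additional ingredient here is a weighted count, Lemma~\ref{lem:count}, whose error does not grow with the number of digits.

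To prescribe $S$ we must then raise the entropy at a chosen scale without raising it at finer scales.
Adjoining an observable of entropy $H$ would normally add $H$ at all finer scales.
We instead take a Rokhlin tower for a measure of large entropy, and write on its base a label that already determines the old observables along the whole tower.
An orbit then pays for the label while it is in the tower and for the old observables while it is outside. So the two entropies combine as a maximum and not as a sum.

\subsection{Open problems}

\begin{itemize}
\item \textit{Which systems of attained mean dimension $m>0$ have finite $m$-content, and which functions are realizable on them?}
We have not settled this borderline case. We do not even know whether a finite lower limit of $S-m|\log\eps|$ for one distance gives a finite upper limit for another.
\item \textit{Without the marker property, can $\dim(X,T)$ in Theorem~\ref{thm:general} be replaced by the least metric mean dimension?}
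\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:review} fixes notation. Section~\ref{sec:lower} proves \eqref{eq:lower} and Proposition~\ref{prop:examples}.
Section~\ref{sec:stairs} introduces staircases, and Section~\ref{sec:inverse} applies them to inverse limits and embeddings.
Section~\ref{sec:towers} constructs the labelled towers. The main theorem is proved in Section~\ref{sec:main}.

\section{Review of mean dimension and entropy}\label{sec:review}

Put $[N]=\{0,\dots,N-1\}^k$ and $d_{[N]}(x,y)=\max_{n\in[N]}d(T^nx,T^ny)$.
Let $A(X,\eps,d)$ be the least size of an open cover by sets of diameter $<\eps$.
A \textbf{$\delta$-embedding} is a continuous map whose fibers have diameter $<\delta$, and $\widim_\delta(X,d)$ is the least dimension of a finite simplicial complex that receives one from $X$. Then
\[
S(X,\eps,d)=\lim_{N\to\infty}\frac{\log A(X,\eps,d_{[N]})}{N^k},\qquad
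\mdim_\delta(X)=\lim_{N\to\infty}\frac{\widim_\delta(X,d_{[N]})}{N^k}.
\]
Both limits are infima over $N$. This implies the left-continuity of $S$.

For a finite open cover $\cV$, let $\ord(\cV,x)+1$ be the number of its members containing $x$. Following \cite{Mey}, put
\[
\dim_\delta(X)=\inf_{\cV}\sup_\mu\int\ord(\cV,x)\,d\mu(x),
\]
where $\cV$ has mesh $<\delta$ and $\mu$ runs over the invariant probability measures.

The \textbf{orbit capacity} of a bounded function $\varphi\ge0$ is
\[
\ocap(\varphi)=\lim_{N\to\infty}\frac1{N^k}\sup_{x}\sum_{n\in[N]}\varphi(T^nx).
\]
It is monotone and subadditive, and the limit is again an infimum.

\begin{lemma}\label{lem:ocap}
Let $\varphi,\varphi_1,\varphi_2,\dots$ be finite sums of indicator functions of closed sets.
\begin{enumerate}
\item If $\varphi_i$ decreases pointwise to $\varphi$, then $\ocap(\varphi_i)\to\ocap(\varphi)$.
\item $\ocap(\varphi)\le\sup_\mu\int\varphi\,d\mu$.
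\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $N$, the sums of the $\varphi_i$ over $[N]$ are integer-valued, upper semicontinuous and decreasing in $i$. By compactness their maxima eventually equal that of $\varphi$. This gives (1).
For (2), take a weak limit of the empirical measures of maximizing orbit segments and use upper semicontinuity.
\end{proof}

A \textbf{partition} of $X$ always means a finite Borel partition, and $\cP\preceq\cQ$ means that $\cQ$ is finer than $\cP$.
We write $\cP^\Omega=\bigvee_{n\in\Omega}T^{-n}\cP$ and call its nonempty atoms \textbf{names}. Set
\[
h(\cP)=\lim_{N\to\infty}N^{-k}\log|\cP^{[N]}|.
\]
This quantity is monotone and subadditive in $\cP$, and it dominates the measure-theoretic entropy $h_\mu(\cP)$.
If all atoms of $\cP$ have diameter $<\eps$, then enlarging the names slightly gives
\begin{equation}\label{eq:Sh}
S(X,\eps,d)\le h(\cP).
\end{equation}

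For continuous $g:X\to[0,1]^q$ put $I_g(x)=(g(T^nx))_{n\in\Z^k}$, and let $c_k=\sum_n2^{-|n|}$.
If $g$ varies by at most $\eta$ on each atom of $\cP$, then
\begin{equation}\label{eq:Srho}
S(I_g(X),\eps,\rho)\le h(\cP)\qquad\text{for }\eps>c_k\eta.
\end{equation}
Indeed, if $R$ is large, the names over the $R$-neighborhood of $[N]$ have images of $\rho_{[N]}$-diameter $<\eps$.

The marker property enters through the next lemma. It is a known consequence of the tilings of \cite{GLT}; compare \cite{Niu}.

\begin{lemma}\label{lem:rokhlin}
Let $X$ have the marker property, and let $N\ge1$ and $\eta>0$. There is an open set $V$ such that the sets $T^nV$, $n\in[N]$, are disjoint and the complement of their union has orbit capacity $<\eta$.
\end{lemma}
\begin{proof}
Let $E=(N+1)\sqrt k$. By \cite[Section 4 and Lemma 4.2]{GLT}, each $x$ determines a tiling of $\R^k$ by convex polytopes $W(x,n)$, $n\in\Z^k$, some of them empty, with three properties.
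First, $W(T^ax,n-a)=W(x,n)-a$. Second, a tile with nonempty interior varies continuously with $x$ in the Hausdorff distance. Third, the $E$-neighborhood of the tile boundaries has upper density $<\eta$ in large balls, uniformly in $x$.

Let $V$ be the set of $x$ such that $[0,N-1]^k$ lies in the interior of $W(x,n)$ for some $n\in N\Z^k$. This set is open.
If $x$ and $T^ax$ lie in $V$ and $\|a\|_\infty<N$, the two cubes meet and so lie in the same tile. Then $a\in N\Z^k$, so $a=0$. This proves disjointness.

Suppose $t\in\Z^k$ lies in $W(x,n)$ at distance more than $N\sqrt k$ from its boundary. Choose $a\equiv n\pmod N$ with $t\in a+[N]$. Then $T^ax\in V$, so $T^tx$ is covered.
For every other $t$, the cube $t+[0,1)^k$ lies in the $E$-neighborhood of the boundaries. This gives the capacity bound.
\end{proof}

\section{The lower bound: proof of Proposition \ref{prop:examples}}\label{sec:lower}

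We repeat the argument of \cite[Theorem 4.2]{LW}, with an extra parameter.

\begin{lemma}\label{lem:lower}
Let $X,Z$ be systems, let $d$ be a distance on $X$ and $d'$ a distance on $X\times Z$, and let $\delta>0$. There are $q,K\ge1$ such that for all $z\in Z$, $N\ge1$ and $\eps>0$,
\[
A(X\times\{z\},\eps,d'_{[N]})\ge2^{-qN^k}(K\eps)^{-s},\qquad s=\widim_\delta(X,d_{[N]}).
\]
\end{lemma}
\begin{proof}
By compactness there are Lipschitz functions $\varphi_1,\dots,\varphi_q:X\times Z\to[0,1]$ with the following property. If $d(x,x')\ge\delta$ and $z\in Z$, then $\varphi_i(x,z)=0$ and $\varphi_i(x',z)=1$ for some $i$.
Let $K\ge1$ be a Lipschitz constant for them, and put $\Phi(x)=(\varphi_i(T^n(x,z)))_{i,n}\in[0,1]^{qN^k}$.
We may assume $s\ge1$.

Every $\xi\in(0,1)^{qN^k}$ agrees with some $\Phi(x)$ in at least $s$ coordinates.
Otherwise there is a small $\eta>0$ such that each $\Phi(x)$ has fewer than $s$ coordinates within $\eta$ of those of $\xi$.
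In each coordinate $l$, collapse $[0,\xi_l-\eta]$ to $0$ and $[\xi_l+\eta,1]$ to $1$.
This gives a $\delta$-embedding of $(X,d_{[N]})$ into the $(s-1)$-skeleton of the cube, contrary to the definition of $s$.

A set of $d'_{[N]}$-diameter $<\eps$ and a choice of $s$ coordinates account for a set of $\xi$ of volume at most $(K\eps)^s$. There are at most $2^{qN^k}$ choices of coordinates, and the lemma follows.
\end{proof}

Taking for $Z$ a point proves \eqref{eq:lower}.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Take an integer $D>m$ and put $\alpha=m/D$.
Let $\Sigma\subset\{0,1\}^{\Z^k}$ be the orbit closure of the configuration $n\mapsto\lfloor\alpha(n_1+1)\rfloor-\lfloor\alpha n_1\rfloor$.
It has zero entropy, and each of its points has $\alpha N^k+O(N^{k-1})$ ones in $[N]$.
Let $X_1$ be the product of the dyadic $\Z^k$-odometer with
\[
\{(x,\sigma)\in([0,1]^D)^{\Z^k}\times\Sigma:\ x_n=0\text{ whenever }\sigma_n=0\}.
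\]
The odometer gives the marker property.

Use the maximum of $\rho$ on the two shifts and an invariant distance on the odometer.
Counting small cubes gives $S\le m|\log\eps|+O(1)$.
The space $X_1$ contains a cube of dimension $mN^k+O(N^{k-1})$ on which $d_{[N]}$ dominates the $\ell^\infty$-distance. By Lebesgue's covering lemma, $\mdim_{1/2}(X_1)\ge m$.
Together with \eqref{eq:lower}, this shows that the mean dimension is $m$, that it is attained, and that (1) holds.

Let $Z$ be the full shift over a Cantor set, and put $X_2=X_1\times Z$. As $Z$ is zero-dimensional, $X_2$ also has attained mean dimension $m$.
Fix a distance $d'$ on $X_2$ and a clopen partition $\cP$ of $Z$.
For small $\eps$, no set of $d'_{[N]}$-diameter $<\eps$ meets fibers over two different $\cP$-names. Lemma~\ref{lem:lower} then gives
\[
S(X_2,\eps,d')\ge h(\cP)+m|\log\eps|-m\log K-q\log2,
\]
where $K$ and $q$ do not depend on $\cP$. Since $h(\cP)$ can be arbitrarily large, (2) follows.
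\end{proof}

\section{Transverse functions and staircases}\label{sec:stairs}

From now on we work in either of two settings:
\begin{itemize}
\item $X$ has the marker property and $m_\delta=\mdim_\delta(X)$;
\item $X$ is arbitrary and $m_\delta=\dim_\delta(X)$.
\end{itemize}
In both we put $m=\sup_\delta m_\delta$, and call $m$ attained if it equals some $m_\delta$.
Only the proof of the next proposition distinguishes the settings. It follows \cite[Proposition 5.6]{GLT}.

\begin{proposition}\label{prop:cuts}
Suppose $m_\delta<\beta$ for all $\delta$. Let $q\ge1$ and let $\Gamma\subset(0,1)$ be finite. Then the maps $f\in C(X,[0,1]^q)$ with
$\ocap\bigl(\sum_{i=1}^q1_\Gamma\circ f_i\bigr)<\beta$
form an open dense set.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ocap}(1), the inequality persists when $\Gamma$ is replaced by a small closed neighborhood. This gives openness.

For density we use the following general position fact. For almost every finite list of points in a cube, a convex combination of $s+1$ of them has at most $s$ coordinates in $\Gamma$.
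Indeed, $s+1$ generic points of $\R^{s+1}$ span an affine subspace that misses $\Gamma^{s+1}$.

Fix $f$ and $\tau>0$. Choose $\delta$ so that $d(x,x')<\delta$ implies $\|f(x)-f(x')\|_\infty<\tau$.

In the second setting, take $\cV$ of mesh $<\delta$ with $\sup_\mu\int\ord(\cV,x)\,d\mu<\beta$, and a partition of unity $(\pi_V)$ subordinate to it.
Put $g=\sum_V\pi_Vz_V$, where the points $z_V$ are in general position and $z_V$ is within $\tau$ of $f(V)$.
Then $g$ is within $2\tau$ of $f$, and $\sum_i1_\Gamma(g_i(x))\le\ord(\cV,x)$. Lemma~\ref{lem:ocap}(2) gives the required bound.

In the first setting, take $N$ and a $\delta$-embedding $\pi$ of $(X,d_{[N]})$ into a complex $P$ of dimension $\beta'N^k$, where $\beta'<\beta$.
By \cite[Lemma 2.1]{GLT}, after subdividing $P$ there is a map $F:P\to([0,1]^q)^{[N]}$, linear on simplices, with $\|F(\pi x)_n-f(T^nx)\|_\infty<\tau$ for $n\in[N]$.
Move its vertices slightly into general position. Then every $F(p)$ has at most $\beta'N^k$ coordinates in $\Gamma$.

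Take $V$ from Lemma~\ref{lem:rokhlin}, with $\beta'+q\eta<\beta$.
By Lemma~\ref{lem:ocap}(1), its capacity bound also holds for some open $V'$ with $\overline{V'}\subset V$.
Choose a continuous $\alpha:X\to[0,1]$ that equals $1$ on $V'$ and is supported in $V$. Define
\[
g(T^nx)=(1-\alpha(x))f(T^nx)+\alpha(x)F(\pi x)_n\qquad(x\in V,\ n\in[N]),
\]
and put $g=f$ elsewhere. This map is continuous and within $\tau$ of $f$.
Along an orbit, the blocks $a+[N]$ with $T^ax\in V'$ are disjoint, and each contributes at most $\beta'N^k$ values in $\Gamma$. Every other site contributes at most $q$.
So the orbit capacity is at most $\beta'+q\eta<\beta$.
\end{proof}

Call a finite or countable family $(f_i)$ in $C(X,[0,1])$ \textbf{transverse} if, for each finite set $I$ of indices and each finite $\Gamma\subset\Q\cap(0,1)$,
\[
\ocap\Bigl(\sum_{i\in I}1_\Gamma\circ f_i\Bigr)\le m,
\]
with strict inequality when $m$ is not attained. For $m=\infty$ this is automatic.

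\begin{corollary}\label{cor:generic}
Transverse $q$-tuples are residual in $C(X,[0,1]^q)$.
Given probability measures $\mu_1,\mu_2,\dots$ on $X$, there is a transverse sequence $(f_i)$, dense in $C(X,[0,1])$, with $\mu_s(f_i=a)=0$ for all $s,i$ and all rational $a\in(0,1)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:cuts} with $\beta=m+1/n$ for all $n$, or with $\beta=m$ if $m$ is not attained.
The condition $\mu_s(f=a)<1/n$ is open. It is dense because $f$ can be replaced by $\min(1,f+t)$ for a suitable small $t>0$.
Dense sequences are residual in $C(X,[0,1])^{\mathbb N}$. Baire's theorem finishes the proof.
\end{proof}

Fix a transverse family. A \textbf{staircase} over $f_i$, \textbf{starting at level} $b\ge0$, consists of families $\cI_j$, $j\ge b$, with the following properties.
The family $\cI_j$ consists of $2^{j-b}$ disjoint closed intervals in $(0,1)$, with distinct rational endpoints and lengths at most $2^{-j}$. Each of them contains two members of $\cI_{j+1}$ in its interior.

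Let $\sigma:[0,1]\to[0,2^{-b}]$ be the associated Cantor function. It is continuous and non-decreasing, vanishes at $0$, rises by $2^{-j}$ across each member of $\cI_j$, and is constant on the gaps. We attach three objects to the staircase.
\begin{itemize}
\item Its \textbf{function} is $y=\sigma\circ f_i$.
\item Its \textbf{active set} at level $j$ is the closed set $E_j=f_i^{-1}(\bigcup\cI_j)$.
\item Its \textbf{partition} $\cP_J$ at level $J\ge b$ is the pull-back by $f_i$ of the partition of $[0,1]$ into the members of $\cI_J$ and the components of $\bigcup\cI_{j-1}\setminus\bigcup\cI_j$ for $b\le j\le J$. Here $\bigcup\cI_{b-1}$ means $[0,1]$. For $J<b$ the partition is trivial.
\end{itemize}
The partitions $\cP_J$ increase with $J$, and $y$ varies by at most $2^{-J}$ on each atom of $\cP_J$.

Staircases will be built level by level, using the next lemma.

\begin{lemma}\label{lem:thin}
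Suppose we are given finitely many members of the transverse family, with repetitions allowed, each together with finitely many disjoint intervals.
In the interior of each interval choose finitely many rational points, all chosen points being distinct.
Surround them by sufficiently short closed intervals, and let $\chi$ be the sum of the indicator functions of the preimages of these intervals.
Then $\ocap(\chi)\le m+\eta$ for any prescribed $\eta>0$, and $\ocap(\chi)<m$ if $m$ is not attained.
\end{lemma}
\begin{proof}
As the intervals shrink, $\chi$ decreases to a function bounded by $\sum_{i\in I}1_\Gamma\circ f_i$. Here $\Gamma$ is the set of chosen points and $I$ is the set of indices involved. Apply Lemma~\ref{lem:ocap}(1).
\end{proof}

The constant in the following estimate depends neither on $J$ nor on the starting levels.

\begin{lemma}\label{lem:count}
Consider at most $n$ staircases, with starting levels $b_c$, active sets $E_{c,j}$ and partitions $\cP_{c,J}$. Put $\chi_j=\sum_{c:\,b_c\le j}1_{E_{c,j}}$, and suppose
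\[
\ocap(\chi_j)\le\lambda+2^{1-j}\qquad(0\le j\le J).
\]
Then
\[
h\Bigl(\bigvee_c\cP_{c,J}\Bigr)\le\lambda(J+1)\log2+C_n,\qquad C_n=6\log2+n\log(12n+24).
\]
\end{lemma}
\begin{proof}
Discard the staircases with $b_c>J$. Let $B$ consist of $0$, $J+1$ and the remaining $b_c$. Put
\[
\kappa(\ell)=\tfrac12\dist(\ell,B),\qquad w_j=1+\kappa(j+1)-\kappa(j).
\]
Then $\frac12\le w_j\le\frac32$ and $\sum_{j=0}^Jw_j=J+1$.

Each atom $P$ of $\cP_{c,J}$ has a depth $\ell\in[b_c,J+1]$: for $b_c\le j\le J$ it lies in $E_{c,j}$ if $j<\ell$, and is disjoint from $E_{c,j}$ otherwise.
At most $2^{\ell-b_c+1}$ atoms have depth $\ell$. Give $P$ the weight
\[
w(P)=\sum_{b_c\le j<\ell}w_j=\ell-b_c+\kappa(\ell).
\]
Then
\[
\sum_{P\in\cP_{c,J}}2^{-w(P)}\le2\sum_\ell2^{-\kappa(\ell)}\le2(n+2)\sum_{i\in\Z}2^{-|i|/2}\le12(n+2).
\]
Summing over all staircases and all sites of $[N]$, the name of a point $x$ has total weight
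\[
\sum_{j=0}^Jw_j\sum_{a\in[N]}\chi_j(T^ax)\le N^k\bigl(\lambda(J+1)+6+o(1)\bigr),
\]
uniformly in $x$ as $N\to\infty$.
The sum of $2^{-\text{weight}}$ over all names is at most $(12n+24)^{nN^k}$. So the number of names is at most
$2^{N^k(\lambda(J+1)+6+o(1))}(12n+24)^{nN^k}$.
\end{proof}

\section{Inverse limits and embeddings: proof of Theorems \ref{thm:inverse} and \ref{thm:embed}}\label{sec:inverse}

In this section $m<\infty$.
Take a transverse family and a sequence of pairs $(i_c,I_c)$, $c\ge1$, where $i_c$ is an index and $I_c\subset(0,1)$ is an interval.
We construct staircases over $f_{i_c}$, the $c$-th one starting at level $c$ inside $I_c$.

At level $j$ only the first $j$ staircases are involved, and Lemma~\ref{lem:thin} lets us choose their intervals so that $\ocap(\chi_j)\le m+2^{-j}$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:family}
h\Bigl(\bigvee_{c\le n}\cP_{c,J}\Bigr)\le m(J+1)\log2+C_n\qquad\text{for all }n\text{ and }J.
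\end{equation}
Write $y_c=\sigma_c\circ f_{i_c}$ for the functions of these staircases.

\begin{proof}[Proof of Theorems \ref{thm:inverse} and \ref{thm:general}(2)]
Use a dense transverse sequence, with $i_c=c$ and $I_c=(\frac13,\frac23)$.
For $x\ne x'$ there is $c$ with $f_c(x)<\frac13$ and $f_c(x')>\frac23$, and then $y_c(x)\ne y_c(x')$.
So $X$ is the inverse limit of the systems $X_n=I_{(y_1,\dots,y_n)}(X)$.
By \eqref{eq:Srho} and \eqref{eq:family}, each $X_n$ has finite $m$-content, and hence finite $m'$-content for all $m'\ge m$.

Conversely, let $X$ be an inverse limit of systems $X_n$ of finite $m'$-content. By \eqref{eq:lower}, $\mdim(X_n)\le m'$.
Given $\delta$, some projection $X\to X_n$ is a $\delta$-embedding. By compactness, $\mdim_\delta(X)\le\mdim_{\delta'}(X_n)\le m'$ for small $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
We use two known results. A $\Z^k$-action with the marker property has the uniform Rokhlin property with comparison \cite{Nar}.
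For an action with that property and $\mdim(X)<D/2$, the maps $f\in C(X,[0,1]^D)$ for which $I_f$ is an embedding form a residual set \cite{GL}.
By Corollary~\ref{cor:generic} we may choose such an $f=(f_1,\dots,f_D)$ that is also transverse.

Let $(i_c,I_c)$ run through all pairs of an index in $\{1,\dots,D\}$ and a rational interval in $(0,1)$. For integers $1\le J_1<J_2<\cdots$ define
\[
g_i=\Bigl(\sum_{c:\,i_c=i}2^{-J_c}\sigma_c\Bigr)\circ f_i.
\]
The function in parentheses is continuous and strictly increasing, with values in $[0,1]$. Hence $I_g$ is an embedding. Put $Y=I_g(X)$.

Let $n(J)$ be the number of $c$ with $J_c\le J$. Each $g_i$ varies by at most $2^{1-J}$ on the atoms of $\bigvee_{c\le n(J)}\cP_{c,J}$.
Let $J(\eps)$ be the least $J$ with $c_k2^{1-J}<\eps$. By \eqref{eq:Srho} and \eqref{eq:family},
\[
S(Y,\eps,\rho)\le m|\log\eps|+C+C_{n(J(\eps))},
\]
where $C$ depends only on $k$ and $m$. It remains to choose each $J_c$ so large that $\omega(\eps)\ge C+C_c$ whenever $J(\eps)\ge J_c$.
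\end{proof}

\section{Towers carrying a prescribed entropy}\label{sec:towers}

We use two standard theorems about an ergodic $\Z^k$-action on a probability space $(X,\mu)$. Let $\gamma>0$.
\begin{itemize}
\item \textit{The Shannon--McMillan theorem} \cite{Kieffer}. For a partition $\cP$ and all large $N$, some set of measure $>1-\gamma$ meets at most $e^{(h_\mu(\cP)+\gamma)N^k}$ atoms of $\cP^{[N]}$.
\item \textit{The Rokhlin lemma} \cite{KW}. If the action is essentially free, then for every $N$ there is a Borel set $V$ whose translates $T^nV$, $n\in[N]$, are disjoint and cover a set of measure $>1-\gamma$.
\end{itemize}
An ergodic action of positive entropy is non-atomic. It is also essentially free. Otherwise some $T^a$, $a\ne0$, would be the identity almost everywhere, and names over $[N]$ would be determined by $O(N^{k-1})$ sites.

\begin{lemma}\label{lem:tower}
Let $\mu$ be an ergodic measure of positive entropy, and let $\cQ\preceq\cQ^+$ be partitions whose atoms have $\mu$-null boundaries.
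Let $H_1\le\dots\le H_L$ satisfy
\[
h_\mu(\cQ)\le H_1,\qquad h_\mu(\cQ^+)\le H_L\le h_\mu(\cQ')
\]
for some partition $\cQ'$, and let $\tau>0$.

For all large $N$ there are a finite set $W$, partitions $\cW_1\preceq\dots\preceq\cW_L$ of $W$, the last one into points, and compact sets $B_w$ with open neighborhoods $O_w$, $w\in W$, as follows.
The sets $T^nO_w$, for $n\in[N]$ and $w\in W$, are disjoint.
Put $B=\bigcup B_w$ and $O=\bigcup O_w$. Let $\cL_i$ be the partition of $X$ into $X\setminus O$ and the unions of the $O_w$ over the classes of $\cW_i$. Then:
\begin{enumerate}
\item $h(\cA\vee\cL_i)\le\max\{h(\cA),H_i\}+\tau$ whenever $\cA\preceq\cQ$, and also whenever $i=L$ and $\cA\preceq\cQ^+$.
\item Suppose that points of $B\cup(X\setminus O)$ in different atoms of $\cL_i$ have $d$-distance at least $\eps$. Then $S(X,\eps,d)\ge H_i-\tau$.
\item The boundaries of the $O_w$ are null for a prescribed countable family of measures.
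\end{enumerate}
\end{lemma}

\begin{proof}
We first find partitions with the given entropies.
Let $F_t$, $0\le t\le1$, be increasing sets with $\mu(F_t)=t$. For a partition $\cR$, let $\cR|F_t$ consist of $X\setminus F_t$ and the sets $R\cap F_t$, $R\in\cR$.
The entropy of the join of $\cR|F_t$ with any fixed partition is continuous in $t$. So some $\cR_L=\cQ^+\vee(\cQ'|F_t)$ has entropy $H_L$.

Now descend in $i$. If $H_{i-1}=H_i$, put $\cR_{i-1}=\cR_i$.
Otherwise the invariant $\sigma$-algebra generated by $\cR_i$ has positive entropy and is non-atomic. Choose new sets $F_t$ in it, and take $\cR_{i-1}=\cQ\vee(\cR_i|F_t)$ of entropy $H_{i-1}$.
The partitions $\cQ_i=\cR_1\vee\dots\vee\cR_i$ then increase with $i$ and satisfy
\[
h_\mu(\cQ_i)=H_i,\qquad\cQ\preceq\cQ_1,\qquad\cQ^+\preceq\cQ_L.
\]

Let $\gamma>0$ be small in terms of $\tau$ and $|\cQ_L|$.
For large $N$ there is a set $G$ of measure $>1-\gamma$ that meets at most $e^{(H_i+\gamma)N^k}$ atoms of $\cQ_i^{[N]}$, for each $i$.
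Take $V$ from the Rokhlin lemma. Its translates by $[N]$ are disjoint, so after replacing $V$ by one of them we have $\mu(V\setminus G)\le\gamma N^{-k}$.

Let $W$ be the set of atoms of $\cQ_L^{[N]}$ that meet $V\cap G$ in positive measure. Let $\cW_i$ group them according to the atom of $\cQ_i^{[N]}$ containing them. Thus
\[
|\cW_i|\le e^{(H_i+\gamma)N^k}.
\]
Choose nonempty compact sets $B_w\subset w\cap V\cap G$ with $\mu(\bigcup_{n\in[N]}T^nB)>1-3\gamma$.
Since the boundaries are null, we can take each $B_w$ inside the interior of an atom of $(\cQ^+)^{[N]}$.

Let $O_w$ be the open $r$-neighborhood of $B_w$. For small $r$ it lies in the same atom, and the sets $T^nO_w$ are disjoint.
Let $\cZ$ be the partition into the sets $O_w\setminus B_w$ and the rest of $X$. For small $r$ we also have $H_\mu(\cZ)<\gamma$.
All but countably many $r$ give (3).

\smallskip
\textit{Proof of} (2).
The set $\bigcup_{n\in[N]}T^nB$ is a union of atoms of $(\cL_i\vee\cZ)^{-[N]}$, and each of these atoms lies in a single atom of $\cQ_i$. Hence
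\[
H_i\le h_\mu(\cL_i\vee\cZ)+3\gamma\log|\cQ_L|.
\]
Shrink a minimal cover of $d_{[M]}$-mesh $<\eps$ to a partition $\mathcal C$. By the assumption on $d$, the partition $\mathcal C\vee\cZ^{[M]}$ refines $\cL_i^{[M]}$. Therefore
\[
H_\mu\bigl((\cL_i\vee\cZ)^{[M]}\bigr)\le\log A(X,\eps,d_{[M]})+\gamma M^k.
\]
Letting $M\to\infty$ gives $S(X,\eps,d)\ge H_i-\gamma-3\gamma\log|\cQ_L|$, which proves (2).

\smallskip
\textit{Proof of} (1).
There are finitely many $\cA\preceq\cQ^+$. So we can fix $N'$, independent of $N$, with $|\cA^{[N']}|\le e^{(h(\cA)+\gamma)N'^k}$ for all of them.
Call the sets $a+[N']$, $a\in N'\Z^k$, small cubes. Take $N$ so large that each translate of $[N]$ contains small cubes of total size at least $(1-\gamma)N^k$.

Given $x$ and $M$, let $C$ be the set of $a$ such that $T^ax\in O$ and the block $a+[N]$ meets $[M]$.
These blocks are disjoint and lie in a fixed cube of size $v=(M+2N)^k$. In particular $|C|N^k\le v$, so for large $N$ there are at most $e^{\gamma v}$ possible sets $C$.

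For $a\in C$, the $\cW_i$-class of $T^ax$ determines the $\cA$-name of $x$ on $a+[N]$.
So the $(\cA\vee\cL_i)$-name on $[M]$ is determined by $C$, by these classes, and by the $\cA$-names on the small cubes that meet $[M]$ and lie in no block.
Those small cubes have total size at most $v-(1-\gamma)|C|N^k$.
For fixed $C$, the logarithm of the number of names is thus at most
\[
|C|N^k(H_i+\gamma)+\bigl(v-(1-\gamma)|C|N^k\bigr)(h(\cA)+\gamma).
\]
This is at most $v\bigl(\max\{h(\cA),H_i\}+\gamma+\gamma(\log|\cQ_L|+\gamma)\bigr)$.
Sum over $C$ and let $M\to\infty$ to obtain (1).
\end{proof}

\section{Prescribing the growth: proof of Theorem \ref{thm:main}}\label{sec:main}

We work in either setting of Section~\ref{sec:stairs}, so we prove Theorem~\ref{thm:general}(1) at the same time.
The entropy of $X$ is infinite, and $\psi(\eps)-m_\delta|\log\eps|\to\infty$ for every $\delta$.

\subsection{Choice of scales and measures}

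If $m$ is attained, put $\lambda_r=m$ for all $r\ge1$. Otherwise $m>0$, and we choose $0<\lambda_1<\lambda_2<\cdots$ converging to $m$.
In both cases $\psi(\eps)-\lambda_r|\log\eps|\to\infty$ for each $r$.

We can therefore choose integers $1\le j_1<j_2<\cdots$ successively so that the numbers $\eps_r=2^{-j_r}$ satisfy
\begin{gather}
\psi(\eps)\ge\lambda_{r+1}\bigl(|\log\eps|+2\log2\bigr)+C_{2r}+\sum_{s\le r-2}\bigl(\psi(\eps_{s+1})+1\bigr)\quad\text{for }\eps\le\eps_r,\label{eq:S1}\\
\psi(\eps_{r+1})\ge\psi(\eps_r)+10.\label{eq:S2}
\end{gather}
Put $\tau_r=2^{-r}$.
By the variational principle \cite{Mis} there are ergodic measures $\mu_r$ of entropy greater than $\psi(\eps_{r+1})$.
Fix a dense transverse sequence $(f_i)$ as in Corollary~\ref{cor:generic} for these measures.

\subsection{Construction of the staircases and towers}

We build two kinds of staircases, all with intervals inside $(\frac13,\frac23)$.
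\begin{itemize}
\item The $c$-th \textbf{basic staircase} lies over $f_c$. The basic staircases will separate points. Their starting levels are distinct members of $\{j_1,j_2,\dots\}$.
\item The $r$-th \textbf{gate} starts at level $j_r$. It will cut off the label of the $r$-th tower continuously. That tower is responsible for the scales in $(\eps_{r+1},\eps_r]$.
\end{itemize}
The sets $\{f_i=a\}$ are null for rational $a$. So by taking all intervals short we may require of every staircase that
\begin{equation}\label{eq:R1}
\mu_s(E_j)\le2^{-j}\qquad(s\le j).
\end{equation}

Step $0$ constructs the levels $j_1\le j\le j_2$. Step $r\ge1$ constructs the levels $j_{r+1}<j\le j_{r+2}$, and then the $r$-th tower and gate.

\smallskip
\textit{Constructing a level.}
The $c$-th basic staircase is \emph{registered} at level $j_c$. From then until its starting level it carries a single interval, which shrinks at each level.

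At level $j$, apply Lemma~\ref{lem:thin} jointly to all registered basic staircases and all gates constructed so far. The latter are the gates $s$ with $j_{s+2}<j$.
Let $\chi'_j$ be the sum of the indicator functions of the preimages of all their new intervals. We arrange that $\ocap(\chi'_j)\le m+2^{-j}$.

If $m$ is attained, the $c$-th basic staircase starts at level $j_c$.
If $m$ is not attained, we arrange also that $\beta_c=\ocap(\chi'_{j_c})<m$, and we pick $\beta'_c\in(\beta_c,m)$.
The $c$-th basic staircase then starts at a level $j_r>j_c$ with $\lambda_r\ge\beta'_c$, later than the start of the previous one.

\smallskip
\textit{Constructing the $r$-th tower.}
Let $\cL_s$ denote the finest label partition of the $s$-th tower, and let $\cL_0$ be trivial. For $J\le j_{r+1}$, let $\cA_{r,J}$ be the join of
\begin{itemize}
\item the level $J$ partitions of the basic staircases starting at levels $\le j_r$;
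\item the level $J$ partitions of the gates $s\le r-2$;
\item the partitions $\cL_s$ with $s\le r-2$.
\end{itemize}
At most $2r$ staircases are involved. At this point of step $r$ the partitions
\[
\cQ_r=\cA_{r,j_{r+1}}\vee\cL_{r-1},\qquad\cQ_r^+=\cA_{r+1,j_{r+2}}
\]
are already defined. They satisfy $\cQ_r\preceq\cQ_r^+$, and their atoms have $\mu_r$-null boundaries.

Since $\psi$ is monotone and left-continuous, there are numbers
\[
\eps_r=\theta_1>\theta_2>\dots>\theta_L=\eps_{r+1},
\]
depending on $r$, such that $\psi$ varies by at most $\tau_r$ on each $(\theta_{i+1},\theta_i]$. Put
\[
H_{r,i}=\max\{h_{\mu_r}(\cQ_r),\psi(\theta_i)\}\quad(i<L),\qquad
H_r^+=\max\{h_{\mu_r}(\cQ_r^+),\psi(\eps_{r+1})\}.
\]
Apply Lemma~\ref{lem:tower} to $\mu_r$, $\cQ_r$, $\cQ_r^+$, the numbers $H_{r,1},\dots,H_{r,L-1},H_r^+$ and the error $\tau_r$. Take the boundaries null for all $\mu_s$.
We obtain a side length $N_r$, sets $B^r\subset O^r$, and partitions $\cL_{r,1}\preceq\dots\preceq\cL_{r,L}=\cL_r$. Note that $\ocap(1_{O^r})\le N_r^{-k}$.

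\smallskip
\textit{Constructing the $r$-th gate.}
Choose $f_i$ with $f_i>\frac23$ on $B^r$ and $f_i<\frac13$ outside $O^r$.
Choose the levels $j_r\le j\le j_{r+2}$ of a staircase over $f_i$ in any way compatible with \eqref{eq:R1}. Its later levels are chosen in the later steps.
Its function $y^r$ will equal $\eps_r$ on $B^r$ and vanish outside $O^r$, and its active sets lie in $O^r$.

Let $\cG_r$ be its partition at level $j_{r+2}$, and let $\cG_0$ be trivial.
The number of atoms of $\cG_r$ is bounded in terms of $j_{r+2}$, and one atom contains $X\setminus O^r$. So we can take $N_r$ large enough that
\begin{equation}\label{eq:sparse}
h(\cG_r)\le\tau_r,\qquad N_r^{-k}\le2^{-j_{r+2}-2}.
\end{equation}
If $m$ is not attained, we also require
\begin{equation}\label{eq:sparse2}
N_r^{-k}\le2^{-r}\lambda_1,\qquad N_r^{-k}\le2^{-r}(\beta'_c-\beta_c)\quad(c\le r+2).
\end{equation}
These $\beta_c$ are already known, because level $j_{r+2}$ has been constructed. This ends step $r$.

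\subsection{Entropy estimates}

Let $\chi_j$ be the sum of the indicator functions of the level $j$ active sets of all staircases, of both kinds, that start at levels $\le j$. It vanishes for $j<j_1$.

\begin{claim}\label{claim:density}
If $j_r\le j<j_{r+1}$, then $\ocap(\chi_j)\le\lambda_r+2^{1-j}$.
\end{claim}
\begin{proof}
Suppose $m$ is attained. The only staircases counted by $\chi_j$ and not by $\chi'_j$ are the gates $s$ with $j_s\le j\le j_{s+2}$.
There are at most three of them, and each contributes at most $2^{-j-2}$ by \eqref{eq:sparse}.

Suppose $m$ is not attained. If no basic staircase has started by level $j$, then $\ocap(\chi_j)\le\lambda_1$ by \eqref{eq:sparse2}.
Otherwise let the $c$-th be the last one that has started. Intervals only shrink from level to level, so
\[
\chi_j\le\chi'_{j_c}+\sum_{c-2\le s\le r}1_{O^s}.
\]
By \eqref{eq:sparse2}, $\ocap(\chi_j)\le\beta'_c\le\lambda_r$.
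\end{proof}

\begin{claim}\label{claim:entropy}
For every $r\ge1$ the following hold.
\begin{enumerate}
\item If $\eps\le\eps_r$, $J\le j_{r+1}$ and $2^{-J}\ge\eps/2$, then $h(\cA_{r,J}\vee\cL_{r-1})\le\psi(\eps)+\tau_{r-1}$.
\item $h_{\mu_r}(\cQ_r)\le\psi(\eps_r)+\eta_r$, where $\eta_r=\tau_{r-1}+2r\,2^{1-r}\log5$.
\item $H_r^+=\psi(\eps_{r+1})$.
\end{enumerate}
\end{claim}
\begin{proof}
We argue by induction, assuming (3) for all $s<r$.
Lemma~\ref{lem:tower}(1) with trivial $\cA$ then gives $h(\cL_s)\le\psi(\eps_{s+1})+1$ for $s<r$.
By Claim~\ref{claim:density}, Lemma~\ref{lem:count} and \eqref{eq:S1},
\[
h(\cA_{r,J})\le\lambda_{r+1}(J+1)\log2+C_{2r}+\sum_{s\le r-2}h(\cL_s)\le\psi(\eps).
\]
This proves (1) for $r=1$. For $r\ge2$ we have $\cA_{r,J}\preceq\cQ_{r-1}^+$ and $H_{r-1}^+=\psi(\eps_r)\le\psi(\eps)$. So (1) follows from Lemma~\ref{lem:tower}(1) for the $(r-1)$-st tower.

Put $\cR=\cA_{r,j_r}\vee\cL_{r-1}$. By (1), $h_{\mu_r}(\cR)\le\psi(\eps_r)+\tau_{r-1}$.
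Passing from level $j$ to level $j+1$ in a staircase splits each atom inside $E_j$ into at most five pieces and leaves the other atoms unchanged.
For $j\ge j_r$, this has conditional $\mu_r$-entropy at most $2^{-j}\log5$ by \eqref{eq:R1}.
The partition $\cQ_r$ arises from $\cR$ by such passages in at most $2r$ staircases. Since $j_r\ge r$, this gives (2).

To obtain $\cQ_r^+$ from $\cR$, we join $\cG_{r-1}$ and the first partition of at most one new basic staircase, which has at most three atoms. We then make such passages in at most $2r+2$ staircases. Hence
\[
h_{\mu_r}(\cQ_r^+)\le\psi(\eps_r)+2\tau_{r-1}+\log3+(2r+2)2^{1-r}\log5\le\psi(\eps_r)+10.
\]
Now (3) follows from \eqref{eq:S2}.
\end{proof}

\subsection{The distance}

Consider the $r$-th tower, with its label set $W$ and partitions $\cW_i$.
For $w\ne w'$ put $\Delta(w,w')=\theta_i$, where $\cW_i$ is the first partition that separates $w$ from $w'$. This defines an ultrametric on $W$ bounded by $\eps_r$.
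Define $\Phi_r:X\to\R^W$ by
\[
\Phi_r(x)=\bigl(\min\{y^r(x),\Delta(w,v)\}\bigr)_{v\in W}\quad(x\in O_w),\qquad\Phi_r=0\text{ outside }O^r.
\]
Its coordinates lie between $0$ and $y^r$, so it is continuous. For $x\in O_w$ and $x'\in O_{w'}$,
\begin{equation}\label{eq:Phi}
\|\Phi_r(x)-\Phi_r(x')\|_\infty\le\max\{|y^r(x)-y^r(x')|,\Delta(w,w')\}.
\end{equation}
If $x\in B_w$ and $x'\in B_{w'}$, the left side equals $\Delta(w,w')$.

Let $d(x,x')$ be the supremum of $|y(x)-y(x')|$ over the functions $y$ of all staircases, and of $\|\Phi_r(x)-\Phi_r(x')\|_\infty$ over all $r$.
The norms of these functions tend to zero, so $d$ is continuous.
The basic staircases separate points because $(f_c)$ is dense. Hence $d$ is a distance compatible with the topology.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}(1)]
Let $\eps_{r+1}<\eps\le\eps_r$, and choose $i<L$ with $\theta_{i+1}<\eps\le\theta_i$.

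\textit{Lower bound.}
Points of $B^r$ in different atoms of $\cL_{r,i}$ have distance at least $\theta_i$. A point of $B^r$ and a point outside $O^r$ have distance at least $\eps_r$. By Lemma~\ref{lem:tower}(2),
\[
S(X,\eps,d)\ge H_{r,i}-\tau_r\ge\psi(\theta_i)-\tau_r\ge\psi(\eps)-2\tau_r.
\]

\textit{Upper bound.}
Let $J$ be the least integer with $2^{-J}<\eps$. Then $2^{-J}\ge\eps/2$ and $J\le j_{r+1}$. Consider
\[
\cP=(\cA_{r,J}\vee\cL_{r-1})\vee\cL_{r,i}\vee\cG_{r-1}\vee\cG_r.
\]
For each staircase starting at a level $\le j_r$, the partition $\cP$ refines its level $J$ partition. The functions of all other staircases take values in $[0,2^{-j_{r+1}}]$.
So the function of every staircase varies by at most $2^{-J}$ on each atom of $\cP$.

The same holds for $\Phi_s$ with $s>r$, because $0\le\Phi_s\le y^s$. It holds for $s<r$ by \eqref{eq:Phi}, because $\cP$ refines $\cL_s$.
Again by \eqref{eq:Phi}, $\Phi_r$ varies by at most $\max\{2^{-J},\theta_{i+1}\}$ on each atom.
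Thus all atoms have diameter $<\eps$, and $S(X,\eps,d)\le h(\cP)$ by \eqref{eq:Sh}.

We have $\cA_{r,J}\vee\cL_{r-1}\preceq\cQ_r$, and $H_{r,i}\le\psi(\eps)+\eta_r$ by Claim~\ref{claim:entropy}(2).
Lemma~\ref{lem:tower}(1), Claim~\ref{claim:entropy}(1) and \eqref{eq:sparse} therefore give
\[
h(\cP)\le\max\{\psi(\eps)+\tau_{r-1},\ \psi(\eps)+\eta_r\}+\tau_r+\tau_{r-1}+\tau_r.
\]
As $\eps\to0$ we have $r\to\infty$, so $\tau_r\to0$ and $\eta_r\to0$. The two bounds together prove \eqref{eq:real}.
\end{proof}

\end{document}
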